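\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\lab}{\langle}
\newcommand{\rab}{\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\mfg}{\mathfrak{g}}
\newcommand{\even}{\mathrm{even}}
\newcommand{\odd}{\mathrm{odd}}
\newcommand{\voa}{vertex operator algebra}
\newcommand{\voas}{vertex operator algebras}
\newcommand{\vosa}{vertex operator superalgebra}
\newcommand{\vosas}{vertex operator superalgebras}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{\textsc{Self-Dual Vertex Operator Superalgebras\\ and the Theta Group}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
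Creutzig, Duncan and Riedler have shown that a self-dual \vosa{} with central charge at most $12$ is built from free fermions and the $E_8$ lattice, or else is the one that underlies Conway moonshine. We give a short proof of this theorem. The proof takes place entirely in the untwisted sector, where it reduces to one lemma on modular forms for the theta group and an elementary bound on the eigenvalues of currents. No unitarity or positivity hypothesis is made.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

Every positive-definite self-dual lattice of rank at most $12$ is an orthogonal sum of copies of $\ZZ$, $E_8$ and $D_{12}^+$ \cite{Kn}. Creutzig--Duncan--Riedler \cite{CDR} established a counterpart to this for \vosas{}, in which a single free fermion takes the place of $\ZZ$. Their theorem singles out $V_{D_{12}^+}$, which carries moonshine for Conway's group \cite{Dun,DMC}, and it supports their comparison of self-dual \vosas{} with sigma models on tori and K3 surfaces. In this work we give a simpler proof of it, under the original hypotheses (cf. Theorem \ref{thm:class}).

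We know of two earlier approaches. The proof in \cite{CDR} first shows that the central charge $c$ is rational \cite{DLM00}, and then half-integral \cite{Ho95}, so as to reach $c=12$ by adjoining free fermions. There it uses the canonically twisted module to control trace functions at the second cusp of the theta group. It then determines the weight one Lie algebra by combining a formula for the Killing form with a reductivity theorem \cite{DM04b}, a bound on the Lie rank \cite{Dun}, and an integrability theorem \cite{DM06}.

The other approach relates self-dual \vosas{} to self-dual \voas{}, and invokes the classification of the latter. It goes back to H\"ohn \cite{Ho95}, and has been carried up to $c=24$ by H\"ohn--M\"oller \cite{HM} (see also \cite{BLTZ,Ray}). This goes much further than we do, but it relies on modular tensor categories, and \cite{HM} assumes that twisted modules have positive weights.

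We retain the outline of \cite{CDR}: split off the free fermions, compute a Killing form, and inspect dual Coxeter numbers. Three observations remove most of the supporting theory.
\begin{enumerate}
\item A character $Z$ has non-negative coefficients, so $|Z(x+iy)|\leq Z(iy)=Z(i/y)$. This gives enough control at the second cusp, and twisted modules are not needed.
\item The character of a free fermion has no zeros, so it may be raised to any real power. Thus all real $c\leq 12$ can be treated at once. We need no arithmetic information about $c$, and we never have to transfer our hypotheses to a tensor product or a commutant.
\item The character gives the dimension of the Lie algebra, and this can be used in place of its rank. Semisimplicity follows from Cartan's criterion, so the reductivity theorem and the rank bound both drop out.
\end{enumerate}
The eigenvalue bound that we need in order to apply the first observation to traces of currents also yields integrability in a few lines. Apart from standard structure theory, and classical facts on free fermions, lattices and Lie algebras, our only input is the transformation of untwisted trace functions under $\tau\mapsto-1/\tau$ \cite{Zhu,DZ}. We also write out the final passage from the Lie algebra to the \vosa{}.

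Several of the ingredients have a history. The Killing form computation descends from Venkov \cite{Ven}, by way of Schellekens \cite{Sch}, Dong--Mason \cite{DM04a}, and \cite{Dun,DMC,CDR}. The character formula (\ref{eqn:Z}) was obtained under stronger hypotheses by H\"ohn \cite{Ho95,Ho97}, and is analogous to a formula of Elkies for lattices \cite{El}. The first observation above is the familiar estimate behind Cardy's formula, and a related argument appears in \S2.2 of \cite{BLTZ}. Dual Coxeter numbers are played off against dimensions in another setting in \cite{MMS}. The idea of deducing integrability from an eigenvalue bound is due to Dong--Mason \cite{DM06}, who obtain their bound from the spanning sets of \cite{GN}. We use Li's filtration \cite{Li} instead, in the spirit of Arakawa \cite{Ara}.

The article is arranged as follows. Conventions and the eigenvalue bound are in \S\ref{sec:back:vosas}, and the lemma on modular forms is in \S\ref{sec:back:mod}. In \S\ref{sec:back:ff} we list the facts we use about free fermions and lattices. The classification is stated and proved in \S\ref{sec:selfdual}.

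\section{Background}\label{sec:back}

\subsection{Vertex Superalgebra}\label{sec:back:vosas}

Our conventions are those of \cite{CDR}, and \cite{Kac98} is a general reference. A \vosa{} $W=\bigoplus_{n\in\frac12\ZZ}W_n$ has vacuum $\vv$ and vertex operators $Y(a,z)=\sum a_{(n)}z^{-n-1}$, and the parity of $W_n$ is that of $2n$. It is of {\em CFT type} if $W_0=\CC\vv$ and $W_n=0$ for $n<0$. It is {\em $C_2$-cofinite} if the span $C_2(W)$ of the vectors $a_{(-2)}b$ has finite codimension. It is {\em self-dual} if $W^\even$ is rational and $W$ is, up to isomorphism, the one and only irreducible admissible $W$-module. Rationality of $W^\even$ implies that admissible $W$-modules are completely reducible \cite{DH}.

Let $W$ be of CFT type. Symmetric bilinear forms on $W_{\frac12}$ and $W_1$ are defined by $a_{(0)}b=\lab a,b\rab\vv$ and $u_{(1)}u'=\lab u,u'\rab\vv$, respectively. The bracket $[u,u']:=u_{(0)}u'$ makes $W_1$ a Lie algebra for which $\lab\cdot\,,\cdot\rab$ is invariant, and
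\begin{gather}\label{eqn:affine}
[u_{(m)},u'_{(n)}]=[u,u']_{(m+n)}+m\lab u,u'\rab\delta_{m+n,0}.
\end{gather}
If $W$ is self-dual then its contragredient, being irreducible, is isomorphic to $W$. So $W$ has a non-degenerate invariant bilinear form. Since $L_1$ is adjoint to $L_{-1}$, which kills $\vv$, we have $L_1W_1=0$. The invariant form restricts to non-zero multiples of $\lab\cdot\,,\cdot\rab$ on $W_{\frac12}$ and $W_1$, so these two forms are non-degenerate.

We will use Li's filtration (see \cite{Li}, especially Corollary 4.3, and \S2 of \cite{HLi} for the super case). Let $\mathcal{F}_p$ be the span of the vectors $a^1_{(-1-j_1)}\cdots a^r_{(-1-j_r)}\vv$ with $j_i\geq 0$ and $\sum j_i\geq p$. Then $\gr W:=\bigoplus_{p\geq0}\mathcal{F}_p/\mathcal{F}_{p+1}$ is a supercommutative associative algebra under the product induced by $a_{(-1)}b$, and $L_{-1}$ induces a derivation $\partial$. It is generated by the $\partial^jx$, for $j\geq 0$ and $x$ in the subalgebra $R:=\mathcal{F}_0/\mathcal{F}_1=W/C_2(W)$.

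\begin{lem}\label{lem:bound}
Let $W$ be $C_2$-cofinite and of CFT type, and let $u\in W_1$. Then the spectral radius of $u_{(0)}$ on $W_n$ is $o(n)$ as $n\to\infty$.
\end{lem}

\begin{proof}
The operator $u_{(0)}$ induces a derivation of $\gr W$ that commutes with $\partial$. As $\mathcal{F}_p\cap W_n=0$ for $p>n$, we may compute its eigenvalues there. Choose a basis $x_1,\dots,x_r$ for the positive weight part of $R$ consisting of homogeneous generalized eigenvectors, and let $C$ bound the absolute values of their eigenvalues. Then $\gr W$ is spanned by monomials in the $\partial^jx_i$, and a monomial with $s$ factors is a generalized eigenvector whose eigenvalue has absolute value at most $Cs$.

Each $x_i$ is nilpotent, because $R$ is graded and finite-dimensional. Hence so is each $\partial^jx_i$. Indeed, odd elements square to zero, and if $x$ is even and $x^m=0$ then $0=\partial^m(x^m)\equiv m!(\partial x)^m$ modulo $x$. So for each $J\geq1$ there is a $B_J$ such that a non-zero monomial has at most $B_J$ factors with $j<J$. A monomial of weight $n$ has at most $n/J$ factors with $j\geq J$. Thus the spectral radius is at most $C(B_J+n/J)$, for every $J$.
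\end{proof}

Let $\mfg$ be a simple Lie subalgebra of $W_1$, and let $e^+,\theta,e^-$ be an $\mathfrak{sl}_2$-triple for its highest root. The {\em level} of $\mfg$ is $k:=\lab e^+,e^-\rab=\frac12\lab\theta,\theta\rab$.

\begin{lem}[cf. \cite{DM06}]\label{lem:level}
Let $W$ be $C_2$-cofinite and of CFT type, and let $\mfg$ and $k$ be as above. Then $k$ is a positive integer, and $\mfg$ generates a copy of the simple affine vertex algebra $L_k(\mfg)$.
\end{lem}

\begin{proof}
The vector $w_m:=(e^+_{(-1)})^m\vv$ lies in $W_m$ and satisfies $\theta_{(0)}w_m=2mw_m$, so it vanishes for large $m$ by Lemma \ref{lem:bound}. From (\ref{eqn:affine}) we get
\begin{gather}
e^-_{(1)}w_m=m(k+1-m)w_{m-1}.
\end{gather}
So the least $m$ with $w_m=0$, which is at least $2$, equals $k+1$. The second claim follows because $w_{k+1}$ generates the maximal proper submodule of the universal vacuum module at level $k$ (cf. Corollary 10.4 of \cite{Kac90}).
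\end{proof}

\subsection{Modularity}\label{sec:back:mod}

Write $q^s:=e^{2\pi is\tau}$ for $\tau$ in the upper half-plane $\HH$. For $W$ with central charge $c_W$ set
\begin{gather}
T_W(a,\tau):=\tr_W o(a)q^{L_0-\frac{c_W}{24}},
\end{gather}
where $o(a)$ is the weight-preserving mode of $a$, extended linearly from homogeneous $a$. The {\em character} of $W$ is $Z_W(\tau):=T_W(\vv,\tau)$. Let $a_{[n]}$ and $W_{[n]}$ denote the modes and weight spaces for Zhu's vertex operators, which are given by $Y[a,z]=Y(a,e^z-1)e^{mz}$ for $a\in W_m$. The following is the case of Theorem 3 of \cite{DZ} in which the group is trivial and there is one irreducible module.

\begin{thm}[\cite{DZ}]\label{thm:DZ}
If $W$ is self-dual and $C_2$-cofinite then the $T_W(a,\tau)$ converge to holomorphic functions on $\HH$, and there is a constant $\rho$ such that $T_W(a,-1/\tau)=\rho\,\tau^\ell\, T_W(a,\tau)$ for all $\ell\in\ZZ$ and $a\in W_{[\ell]}$.
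\end{thm}

When $c_W$ is real we have $Z_W(i)>0$, and therefore $\rho=1$.

Suppose also that $W$ is of CFT type, and let $u\in W_1$. Then $u\in W_{[1]}$ because $L_1u=0$, so $u_{[-1]}u=u_{(-1)}u-\frac1{12}\lab u,u\rab\vv$ belongs to $W_{[2]}$. Its trace function is given by Zhu's formula \cite{Zhu},
\begin{gather}\label{eqn:Zhu}
T_W(u_{[-1]}u,\tau)=\tr_W u_{(0)}^2q^{L_0-\frac{c_W}{24}}-\tfrac1{12}\lab u,u\rab E_2(\tau)Z_W(\tau),
\end{gather}
where $E_2:=1-24\sum_{m>0}\frac{mq^m}{1-q^m}$. To check this note that $o(u_{(-1)}u)=u_{(0)}^2+2\sum_{m>0}u_{(-m)}u_{(m)}$, and that $u_{(-m)}u_{(m)}$ has graded trace $\frac{mq^m}{1-q^m}\lab u,u\rab Z_W$, by (\ref{eqn:affine}) and cyclicity of the trace.

Now consider Weber's function $f(\tau):=q^{-\frac1{48}}\prod_{m>0}(1+q^{m-\frac12})$. It satisfies
\begin{gather}\label{eqn:Weber}
f(-1/\tau)=f(\tau),\qquad
f(1-1/\tau)=e^{-\frac{\pi i}{24}}\sqrt2\,q^{\frac1{24}}\prod_{m>0}(1+q^m)
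\end{gather}
(cf. \cite{Web}). Since $f$ has no zeros in $\HH$, each real $s$ determines a holomorphic power $f^s$ that is positive on the imaginary axis. The identity $f^s(-1/\tau)=f^s(\tau)$ holds on that axis, and hence everywhere. From $f^s=q^{-\frac s{48}}(1+sq^{\frac12}+\binom s2q+\cdots)$ we obtain
\begin{gather}\label{eqn:expand}
f^{2c}-2cf^{2c-24}=q^{-\frac c{24}}\left(1+c(47-2c)q+O(q^{\frac32})\right).
\end{gather}

Call a holomorphic function $\phi$ on $\HH$ {\em tame} if $\phi(x+iy)=O(e^{5/y})$ as $y\to0$, uniformly in $x$. The constant $5$ is chosen so that $\frac{3\pi}2<5<2\pi$.

\begin{lem}\label{lem:forms}
Let $c\leq12$ be real, and let $\phi$ be a tame function with an expansion in $q^{-\frac c{24}}\CC[[q^{\frac12}]]$ such that $\phi(-1/\tau)=\tau^\ell\phi(\tau)$.
\begin{enumerate}
\item If $\ell=0$ and $q^{\frac c{24}}\phi=1+O(q)$ then $\phi=f^{2c}-2cf^{2c-24}$.
\item If $\ell=2$ and $q^{\frac c{24}}\phi=O(q)$ then $\phi=0$.
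\end{enumerate}
\end{lem}

\begin{proof}
Set $\psi:=f^{48-2c}\phi-f^{48}+2cf^{24}$ in the first case, and $\psi:=f^{48-2c}\phi$ in the second. We must show that $\psi=0$. The leading term of $f^{48-2c}$ is $q^{\frac c{24}-1}$, so the hypotheses and (\ref{eqn:expand}) show that $\psi$ is a power series in $q^{\frac12}$. Thus $\psi$ transforms with weight $\ell$ under the theta group $\Gamma_\theta$, generated by $\tau\mapsto\tau+2$ and $\tau\mapsto-1/\tau$, and it is holomorphic at $i\infty$. The modular curve of $\Gamma_\theta$ is a sphere with two cusps, $i\infty$ and $1$ (cf. \cite{Ran}).

Let $t:=\Im\tau\to\infty$ with $\Re\tau$ bounded. Then $1/\Im(1-1/\tau)=t+O(1)$, so $\phi(1-1/\tau)=O(e^{5t})$. Since $48-2c\geq24$, we see from (\ref{eqn:Weber}) that each of $f^{48-2c}$, $f^{48}$ and $f^{24}$ is $O(e^{-2\pi t})$ at $1-1/\tau$. So $\psi$ vanishes at the cusp $1$. If $\ell=0$ then $\psi$ is a holomorphic function on the sphere with a zero. If $\ell=2$ then $\psi(\tau){\rm d}\tau$ is a differential on the sphere whose only possible singularity is a simple pole at $i\infty$. In both cases $\psi=0$.
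\end{proof}

\subsection{Free Fields}\label{sec:back:ff}

The \vosa{} $F(d)$ of $d$ free fermions has central charge $\frac d2$ and character $f^d$. Free fermions always decouple \cite{GS} (see also \cite{DH}). Precisely, if $W$ is of CFT type and the form on $W_{\frac12}$ is non-degenerate then $W_{\frac12}$ generates a copy of $F(d)$, where $d=\dim W_{\frac12}$, and
\begin{gather}\label{eqn:split}
W\cong F(d)\otimes V
\end{gather}
as \vosas{}, where $V$ is the commutant of $F(d)$.

Let $V_L$ denote the \vosa{} of a positive-definite integral lattice $L$. If $\mfg$ is simply laced with root lattice $Q$ then $L_1(\mfg)\cong V_Q$ \cite{FK}. The character of $V_{E_8}$ is $E_4/\eta^8$, which equals $f^{16}-16f^{-8}$ \cite{Web}. The boson-fermion correspondence gives $V_{D_{12}}\cong F(24)^\even$.

The cosets of $D_{12}$ in its dual are represented by
\begin{gather}
[0]:=(0^{12}),\quad [1]:=\tfrac12(1^{12}),\quad [2]:=(0^{11},1),\quad [3]:=\tfrac12(1^{11},-1),
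\end{gather}
and $D_{12}^+:=D_{12}\cup(D_{12}+[1])$. Negating the last coordinate identifies $D_{12}^+$ with $D_{12}\cup(D_{12}+[3])$. Every $V_{D_{12}}$-module is a direct sum of copies of the modules $M_i:=V_{D_{12}+[i]}$ \cite{Do,DLM97}. Their lowest weights are $0,\frac32,\frac12,\frac32$, respectively, and the lowest weight spaces of $M_1$ and $M_3$ have dimension $2^{11}$. For each $i$ the space of intertwining operators of type $\binom{M_0}{M_i\;M_i}$ is one-dimensional \cite{DL}.

\section{Self-Dual Vertex Operator Superalgebras}\label{sec:selfdual}

We can now prove the classification, which is Theorem 3.1 of \cite{CDR}.

\begin{thm}\label{thm:class}
Every self-dual $C_2$-cofinite \vosa{} $W$ of CFT type whose central charge is at most $12$ is isomorphic to one of
\begin{gather}
F(d)\quad(0\leq d\leq24),\qquad V_{E_8}\otimes F(d)\quad(0\leq d\leq8),\qquad V_{D_{12}^+}.
\end{gather}
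\end{thm}

\begin{proof}
Write $W=F(d)\otimes V$ as in (\ref{eqn:split}). Then $V$ is of CFT type, $V_{\frac12}=0$, and the central charge $c$ of $V$ satisfies $c+\frac d2\leq12$. It suffices to show that $V$ is $\CC\vv$, $V_{E_8}$ or $V_{D_{12}^+}$. The sum $W_1=F(d)_1\oplus V_1$ is orthogonal, so $\lab\cdot\,,\cdot\rab$ is non-degenerate on $V_1$.

Let $Z$ be the character of $V$, set $Z':=q\frac{\rm d}{{\rm d}q}Z$, and for $u\in V_1$ set
\begin{gather}
X_u:=\tr_Vu_{(0)}^2q^{L_0-\frac c{24}}-\tfrac1{12}\lab u,u\rab E_2Z.
\end{gather}
Then $f^dZ=Z_W$, and $f^dX_u=T_W(u_{[-1]}u,\,\cdot\,)$ by (\ref{eqn:Zhu}). So Theorem \ref{thm:DZ}, applied to $W$, shows that $Z$ has weight $0$ under $\tau\mapsto-1/\tau$, and that $Z'$ and $X_u$ have weight $2$.

We claim that these three functions are tame. Let $0<y\leq1$. Since $c\leq12$ we have $Z(iy)=Z(i/y)=O(e^{\pi/y})$. The coefficient of $q^{n-\frac c{24}}$ in each of $Z$, $Z'$ and $\tr_Vu_{(0)}^2q^{L_0-\frac c{24}}$ is $O((1+n)^2\dim V_n)$, by Lemma \ref{lem:bound} in the last case. Also $(1+n)^2=O(y^{-2}e^{2\pi ny/3})$, uniformly in $n\geq0$. So at $x+iy$ each of these series is
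\begin{gather}
O\left(y^{-2}Z(\tfrac23iy)\right)=O\left(y^{-2}e^{\frac{3\pi}{2y}}\right).
\end{gather}
The claim follows because $E_2(x+iy)=O(y^{-3})$ and $\frac{3\pi}2<5$.

As $V_{\frac12}=0$, the first part of Lemma \ref{lem:forms} together with (\ref{eqn:expand}) now gives
\begin{gather}\label{eqn:Z}
Z=f^{2c}-2cf^{2c-24},\qquad N:=\dim V_1=c(47-2c).
\end{gather}
If $c=0$ then $Z=1$ and $V=\CC\vv$. So assume that $c\neq0$, whence $V_1\neq 0$. Writing $\kappa$ for the Killing form of $V_1$ we have
\begin{gather}
\begin{split}
q^{\frac c{24}}X_u&=-\tfrac1{12}\lab u,u\rab+\left(\kappa(u,u)+(2-\tfrac N{12})\lab u,u\rab\right)q+O(q^{\frac32}),\\
q^{\frac c{24}}Z'&=-\tfrac c{24}+(1-\tfrac c{24})Nq+O(q^{\frac32}),
\end{split}
\end{gather}
and therefore
\begin{gather}
q^{\frac c{24}}\left(cX_u-2\lab u,u\rab Z'\right)=\left(c\,\kappa(u,u)-2(N-c)\lab u,u\rab\right)q+O(q^{\frac32}).
\end{gather}
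This vanishes by the second part of Lemma \ref{lem:forms}. Substituting for $N$ we obtain
\begin{gather}\label{eqn:kappa}
\kappa(u,u)=2(46-2c)\lab u,u\rab
\end{gather}
for all $u\in V_1$. In particular $\kappa$ is non-degenerate, so $V_1$ is semisimple by Cartan's criterion.

\begin{table}[ht]
\caption{Dual Coxeter numbers and dimensions\label{tab:lie}}
\medskip
\centering\small
\begin{tabular}{|c|cccc|ccccc|}
\hline
$\mfg$ & $A_n$ & $B_n$ & $C_n$ & $D_n$ & $E_6$ & $E_7$ & $E_8$ & $F_4$ & $G_2$\\
\hline
$h^\vee$ & $n+1$ & $2n-1$ & $n+1$ & $2n-2$ & 12 & 18 & 30 & 9 & 4\\
$\dim$ & $n(n+2)$ & $n(2n+1)$ & $n(2n+1)$ & $n(2n-1)$ & 78 & 133 & 248 & 52 & 14\\
\hline
\end{tabular}
\end{table}

Let $\mfg$ be a simple ideal of $V_1$, with dual Coxeter number $h^\vee$ and level $k$. By Lemma \ref{lem:level}, applied to $W$, the level is a positive integer. For $\theta$ as in \S\ref{sec:back:vosas} we have $\kappa(\theta,\theta)=4h^\vee$ and $\lab\theta,\theta\rab=2k$. So (\ref{eqn:kappa}) and (\ref{eqn:Z}) yield
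\begin{gather}
h^\vee=(46-2c)k\geq22k,\qquad \dim\mfg\leq c(47-2c)\leq\tfrac{47^2}8<277.
\end{gather}
According to Table \ref{tab:lie} the only simple Lie algebras with $h^\vee\geq22$ and dimension less than $277$ are $E_8$ and $D_{12}$. Both have $h^\vee<44$, so $k=1$, and then $c=8$ or $c=12$, respectively.

It remains to identify $V$. By Lemma \ref{lem:level} and \S\ref{sec:back:ff} the vertex subalgebra $U\subseteq V^\even$ generated by $\mfg$ is isomorphic to $V_{E_8}$ or $V_{D_{12}}$. This isomorphism preserves weights, since $\mfg$ has weight $1$ on both sides. If $c=8$ then (\ref{eqn:Z}) is the character of $V_{E_8}$, so $U=V$. If $c=12$ then (\ref{eqn:Z}) reads $Z=f^{24}-24$, which says that $\dim V_n=\dim F(24)_n$ for all $n\neq\frac12$. So in this case $U=V^\even$, and $\dim V_{\frac32}=\binom{24}3+24=2^{11}$.

In either case $U$ contains the Virasoro element of $V$. Let $a\in U_2$ be the difference between this and the lattice Virasoro element. The elements of $\mfg$ are primary of weight $1$ for both, so the modes of $a$ commute with those of $\mfg$, and hence with all modes of $U$, including $L_0$. Thus $2a=L_0a_{(-1)}\vv=a_{(-1)}L_0\vv=0$, and the isomorphism is one of \voas{}. This settles the case $c=8$.

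Finally let $c=12$. The $V_{D_{12}}$-module $V^\odd$ has no vectors of weight $0$ or $\frac12$, and has dimension $2^{11}$ in weight $\frac32$. So it is $M_1$ or $M_3$, and we may identify $V$ with $V_L$ as a $V_{D_{12}}$-module, for a lattice $L\cong D_{12}^+$. The two resulting definitions of $Y(b,z)b'$ agree when $b$ is even, and by skew-symmetry they agree when $b'$ is even. On pairs of odd vectors both are intertwining operators of type $\binom{M_0}{M_i\;M_i}$. That of $V_L$ is non-zero. So is that of $V$, for otherwise $F(d)\otimes V^\odd$ would be a proper non-zero submodule of $W$. Hence they differ by a non-zero scalar, which is removed by rescaling the odd part. We conclude that $V\cong V_{D_{12}^+}$.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{Ara} T. Arakawa, A remark on the $C_2$-cofiniteness condition on vertex algebras, Math. Z. 270 (2012), 559--575.

\bibitem{BLTZ} P. Boyle Smith, Y.-H. Lin, Y. Tachikawa and Y. Zheng, Classification of chiral fermionic CFTs of central charge $\leq16$, SciPost Phys. 16 (2024), 058.

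\bibitem{CDR} T. Creutzig, J. F. R. Duncan and W. Riedler, Self-dual vertex operator superalgebras and superconformal field theory, J. Phys. A 51 (2018), 034001. We refer to arXiv:1704.03678.

\bibitem{Do} C. Dong, Vertex algebras associated with even lattices, J. Algebra 161 (1993), 245--265.

\bibitem{DH} C. Dong and J. Han, Some finite properties for vertex operator superalgebras, Pacific J. Math. 258 (2012); arXiv:1112.1918.

\bibitem{DL} C. Dong and J. Lepowsky, {\em Generalized Vertex Algebras and Relative Vertex Operators}, Progr. Math. 112, Birkh\"auser, 1993.

\bibitem{DLM97} C. Dong, H. Li and G. Mason, Regularity of rational vertex operator algebras, Adv. Math. 132 (1997), 148--166.

\bibitem{DLM00} C. Dong, H. Li and G. Mason, Modular-invariance of trace functions in orbifold theory and generalized moonshine, Comm. Math. Phys. 214 (2000), 1--56.

\bibitem{DM04a} C. Dong and G. Mason, Holomorphic vertex operator algebras of small central charge, Pacific J. Math. 213 (2004), 253--266.

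\bibitem{DM04b} C. Dong and G. Mason, Rational vertex operator algebras and the effective central charge, Int. Math. Res. Not. (2004), 2989--3008.

\bibitem{DM06} C. Dong and G. Mason, Integrability of $C_2$-cofinite vertex operator algebras, Int. Math. Res. Not. (2006), Art. ID 80468.

\bibitem{DZ} C. Dong and Z. Zhao, Modularity in orbifold theory for vertex operator superalgebras, Comm. Math. Phys. 260 (2005), 227--256. We refer to arXiv:math/0411524.

\bibitem{Dun} J. F. Duncan, Super-moonshine for Conway's largest sporadic group, Duke Math. J. 139 (2007), 255--315.

\bibitem{DMC} J. F. R. Duncan and S. Mack-Crane, The moonshine module for Conway's group, Forum Math. Sigma 3 (2015), e10.

\bibitem{El} N. D. Elkies, Lattices and codes with long shadows, Math. Res. Lett. 2 (1995), 643--651.

\bibitem{FK} I. B. Frenkel and V. G. Kac, Basic representations of affine Lie algebras and dual resonance models, Invent. Math. 62 (1980), 23--66.

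\bibitem{GN} M. R. Gaberdiel and A. Neitzke, Rationality, quasirationality and finite $W$-algebras, Comm. Math. Phys. 238 (2003), 305--331.

\bibitem{GS} P. Goddard and A. Schwimmer, Factoring out free fermions and superconformal algebras, Phys. Lett. B 214 (1988), 209--214.

\bibitem{Ho95} G. H\"ohn, {\em Selbstduale Vertexoperatorsuperalgebren und das Babymonster}, Ph.D. thesis, Bonn, 1995; Bonner Math. Schriften 286; arXiv:0706.0236.

\bibitem{Ho97} G. H\"ohn, Self-dual vertex operator superalgebras with shadows of large minimal weight, Int. Math. Res. Not. (1997); arXiv:q-alg/9608023.

\bibitem{HM} G. H\"ohn and S. M\"oller, Classification of self-dual vertex operator superalgebras of central charge at most 24, arXiv:2303.17190.

\bibitem{Kac90} V. G. Kac, {\em Infinite Dimensional Lie Algebras}, 3rd ed., Cambridge Univ. Press, 1990.

\bibitem{Kac98} V. G. Kac, {\em Vertex Algebras for Beginners}, 2nd ed., Amer. Math. Soc., 1998.

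\bibitem{Kn} M. Kneser, Klassenzahlen definiter quadratischer Formen, Arch. Math. 8 (1957), 241--250.

\bibitem{Li} Haisheng Li, Abelianizing vertex algebras, Comm. Math. Phys. 259 (2005), 391--411.

\bibitem{HLi} Hao Li, Some remarks on associated varieties of vertex operator superalgebras, Eur. J. Math. 7 (2021); arXiv:2007.04522.

\bibitem{MMS} H. Maruoka, A. Matsuo and H. Shimakura, Classification of vertex operator algebras of class $\mathcal{S}^4$ with minimal conformal weight one, arXiv:1509.05529.

\bibitem{Ran} R. A. Rankin, {\em Modular Forms and Functions}, Cambridge Univ. Press, 1977.

\bibitem{Ray} B. C. Rayhaun, Bosonic rational conformal field theories in small genera, chiral fermionization, and symmetry/subalgebra duality, arXiv:2303.16921.

\bibitem{Sch} A. N. Schellekens, Meromorphic $c=24$ conformal field theories, Comm. Math. Phys. 153 (1993), 159--185.

\bibitem{Ven} B. B. Venkov, On the classification of integral even unimodular 24-dimensional quadratic forms, Trudy Mat. Inst. Steklov. 148 (1978), 65--76.

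\bibitem{Web} H. Weber, {\em Lehrbuch der Algebra}, vol. III, Vieweg, 1908.

\bibitem{Zhu} Y. Zhu, Modular invariance of characters of vertex operator algebras, J. Amer. Math. Soc. 9 (1996), 237--302.

\end{thebibliography}

\end{document}
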